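\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sol}{\mathcal S}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\bt}{\bar\theta}
\newcommand{\ze}{\zeta}
\newcommand{\bz}{\bar\zeta}
\allowdisplaybreaks[2]
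\title[Contact metrics of constant $\phi$-sectional curvature]{Contact metrics of constant $\phi$-sectional curvature with integrable CR structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the contact metric manifolds of dimension at least $5$ with integrable CR structure and constant $\phi$-sectional curvature. Besides the Sasakian space forms and the known $(\kappa,\mu)$-spaces, there is exactly one local model, a five-dimensional solvable Lie group with compact quotients. We also show that Schur's lemma fails for the $\phi$-sectional curvature, with counterexamples on every sphere of odd dimension at least $5$.
\end{abstract}
\maketitle

\section{Introduction}

On a contact metric manifold $(M^{2n+1},\phi,\xi,\eta,g)$, the sectional curvature of the plane spanned by $X\in\ker\eta$ and $\phi X$ is called the $\phi$-sectional curvature. It plays the role that the holomorphic sectional curvature has in K\"ahler geometry, and it raises the same two questions. Which manifolds have constant $\phi$-sectional curvature? If $n\ge2$ and this curvature is independent of the plane at each point, must it be constant?

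For Sasakian manifolds, Ogiue \cite{Ogiue} answered the second question affirmatively, and Tanno \cite{Tanno69} determined the space forms. Koufogiorgos \cite{Kou} settled both questions for $(\kappa,\mu)$-spaces, and found non-Sasakian examples for $\mu=\kappa+1$. For the related sectional curvature of the Tanaka--Webster connection, Cho \cite{Cho} obtained a classification assuming that $h=\frac12\mathcal L_\xi\phi$ is parallel along $\ker\eta$. In all these results the horizontal derivatives of $h$ vanish as a consequence of the hypotheses. To our knowledge, both questions have remained open without such a restriction. Here we assume only that the CR structure is integrable.

The answer to the first question involves one new space. Let
\begin{equation}\label{eq:model}
\begin{gathered}
\Sol=\{(x,y)\in\R^3\times\R^3: x_1+x_2+x_3=0\},\\
\eta=\sum_{j=1}^3\ee^{x_j}\dd y_j,\qquad
g=\frac1{48}\sum_{j=1}^3\dd x_j^2+12\sum_{j=1}^3\ee^{2x_j}\dd y_j^2-3\eta^2 .
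\end{gathered}
\end{equation}
These tensors are left-invariant for the product $(x,y)(x',y')=(x+x',y+\ee^{-x}y')$, taken componentwise, and we shall see that they define a contact metric structure.

\begin{theorem}\label{thm:main}
Let $M^{2n+1}$, $n\ge2$, be a contact metric manifold with integrable CR structure. Then $M$ has constant $\phi$-sectional curvature $c$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $M$ is a Sasakian space form of $\phi$-sectional curvature $c$;
\item[(ii)] $M$ is a $(\kappa,\mu)$-space with $\kappa<1$, $\mu=\kappa+1$ and $c=-2\kappa-1$;
\item[(iii)] $n=2$, $c=-3$, and $M$ is locally isomorphic to $\Sol$.
\end{enumerate}
The group $\Sol$ is neither Sasakian nor a $(\kappa,\mu)$-space, and it has compact quotients.
\end{theorem}

No completeness is required. The proof starts from the fact that the hypothesis expresses the Webster curvature in terms of $c$ and $h$. The second Bianchi identity then becomes a linear condition on $\dd c$ and on the derivatives of $h$. For $n\ge3$, this condition and one commutation of derivatives make the spectrum of $h$ constant. The same argument gives a Schur lemma.

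\begin{theorem}\label{thm:schur}
Let $M^{2n+1}$, $n\ge3$, be a contact metric manifold with integrable CR structure and pointwise constant $\phi$-sectional curvature $c$. If $\rank h>2$ at one point, then $c$ is constant and $M$ is as in Theorem~\ref{thm:main}\textup{(ii)}.
\end{theorem}

For $n=2$ and constant $c$, the linear condition has nonzero solutions when the eigenvalues $\pm\la_1,\pm\la_2$ of $h$ satisfy
\[
\la_2=2+32\la_1^{-2}.
\]
Most of the work concerns this case. By differentiating further we show that only $\la_1=\la_2=4$ can occur, and that it leads to $\Sol$.

The rank assumption in Theorem~\ref{thm:schur} is sharp. In fact the second question has a negative answer, even for compact manifolds.

\begin{theorem}\label{thm:spheres}
For every $n\ge2$, the sphere $S^{2n+1}$ carries contact metric structures with integrable CR structure and $\rank h\le2$ whose $\phi$-sectional curvature is pointwise constant but not constant. They can be chosen arbitrarily $C^\infty$-close to the standard structure.
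\end{theorem}

All manifolds below are smooth and connected.

\section{Preliminaries}

Our general reference is \cite{Blair}. We write the compatibility condition as $\dd\eta(X,Y)=2g(X,\phi Y)$, where $(\al\wedge\be)(X,Y)=\al(X)\be(Y)-\al(Y)\be(X)$. Put $\HH=\ker\eta$ and $J=-\phi|_\HH$. The CR structure is \emph{integrable} if the $i$-eigenbundle $\HH^{1,0}$ of $J$ is involutive. In that case $M$ is Sasakian exactly when $h=0$. By a Sasakian space form we mean a Sasakian manifold of constant $\phi$-sectional curvature, complete or not.

A \emph{$(\kappa,\mu)$-space} is a contact metric manifold on which
\[
R^g(X,Y)\xi=(\kappa I+\mu h)\bigl(\eta(Y)X-\eta(X)Y\bigr)
\]
for constants $\kappa,\mu$. It is non-Sasakian exactly when $\kappa<1$. The tensor $h$ is called \emph{$\eta$-parallel} if $g((\nabla_Xh)Y,Z)=0$ for all $X,Y,Z\in\HH$. We shall use the following known results.
\begin{enumerate}
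\item[(K1)] A $(\kappa,\mu)$-space has integrable CR structure and $\eta$-parallel $h$ \cite{BKP}. Conversely, a contact metric manifold with $\eta$-parallel $h\not\equiv0$ is a $(\kappa,\mu)$-space \cite{BC}.
\item[(K2)] A non-Sasakian $(\kappa,\mu)$-space with $n\ge2$ has constant $\phi$-sectional curvature if and only if $\mu=\kappa+1$, and then $c=-2\kappa-1$ \cite{Kou}.
\end{enumerate}

Assume from now on that the CR structure is integrable. Choose a local frame $Z_\al$ of $\HH^{1,0}$ with $g(Z_\al,\bar Z_\be)=\delta_{\al\be}$, and let $\eta,\theta^\al,\bt^\al$ be dual to $\xi,Z_\al,\bar Z_\al$. Repeated Greek indices are summed. Set
\[
\vt=\tfrac i2\eta,\qquad b_{\al\be}=-g(hZ_\al,Z_\be),\qquad H_{\al\be}=b_{\al\ga}\bar b_{\ga\be}.
\]
The matrix $b$ is symmetric and $\rank h=2\rank b$. If $Z_\al=(X_\al-iJX_\al)/\sqrt2$, where $X_\al$ is an eigenvector of $h$ with eigenvalue $-\la_\al\le0$, then $b=\operatorname{diag}(\la_1,\dots,\la_n)$.

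Let $D$ be the Tanaka--Webster connection. Its connection forms satisfy $\overline{\omega_\be^\al}=-\omega_\al^\be$, and its curvature forms are $\Pi_\be^\al=\dd\omega_\be^\al-\omega_\be^\ga\wedge\omega_\ga^\al$. The structure equations are
\begin{gather}
\dd\vt=-\theta^\al\wedge\bt^\al,\qquad
\dd\theta^\al=\theta^\be\wedge\omega_\be^\al-2\bar b_{\al\be}\,\vt\wedge\bt^\be,\label{eq:first}\\
Db_{\al\be}=\dd b_{\al\be}-\omega_\al^\ga b_{\ga\be}-\omega_\be^\ga b_{\al\ga}
=B_{\al\be\ga}\theta^\ga+C_{\al\be\ga}\bt^\ga+E_{\al\be}\vt,\label{eq:Db}\\
\begin{split}
\Pi_\be^\al={}&R_{\be\bar\al\rho\bar\si}\theta^\rho\wedge\bt^\si
+2\bigl(C_{\be\rho\al}\theta^\rho+\bar C_{\al\rho\be}\bt^\rho\bigr)\wedge\vt\\
&+2\bar b_{\al\rho}\bt^\be\wedge\bt^\rho+2b_{\be\rho}\theta^\rho\wedge\theta^\al.
\end{split}\label{eq:Pi}
\end{gather}
Here \eqref{eq:Db} defines $B,C,E$. The tensor $B$ is totally symmetric, and $R$ has the symmetries of a K\"ahler curvature tensor. These are the equations of \cite{Webster} and \cite[Section 2]{Lee} for the contact form $\theta=\eta/2$, whose torsion is $A_{\al\be}=2ib_{\al\be}$. The last index of $C$ is of antiholomorphic type. A comma followed by $\ga$, $\bar\ga$ or $0$ denotes the coefficient of $\theta^\ga$, $\bt^\ga$ or $\vt$ in a covariant derivative.

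\begin{lemma}\label{lem:gauss}
The $\phi$-sectional curvature is pointwise constant, equal to a function $c$, if and only if
\begin{equation}\label{eq:gauss}
R_{\be\bar\al\rho\bar\si}=F(\delta_{\be\al}\delta_{\rho\si}+\delta_{\be\si}\delta_{\rho\al})-b_{\be\rho}\bar b_{\al\si},
\qquad F=\tfrac12(c+3).
\end{equation}
\end{lemma}

\begin{proof}
Put $L=J+Jh$. For $X,Y,Z\in\HH$, the horizontal part of $R^g(X,Y)Z$ is
\[
R^D(X,Y)Z-g(LY,Z)LX+g(LX,Z)LY+2g(JX,Y)JZ;
\]
see \cite[Section 2]{CM} for this comparison in our normalization. Take $X=(v+\bar v)/\sqrt2$, with $v\in\HH^{1,0}$ of unit length, and $Y=Z=JX$. Since $g(hX,X)^2+g(hX,JX)^2=|b(v,v)|^2$, we obtain
\[
g(R^g(X,JX)JX,X)=R(v,\bar v,v,\bar v)+|b(v,v)|^2-3.
\]
The claim follows by polarization.
\end{proof}

We write $\partial F=(Z_\ga F)\theta^\ga$. For a $(1,0)$-form $\nu=\nu_\al\theta^\al$, put
\[
b_\be=b_{\be\rho}\theta^\rho,\qquad C_\be(\nu)=C_{\be\rho\al}\nu_\al\theta^\rho,\qquad
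\psi(\nu)=\bar C_{\al\si\ga}\nu_\al\nu_\si\theta^\ga .
\]

\begin{lemma}
If \eqref{eq:gauss} holds, then for every $\nu$
\begin{gather}
b_\be\wedge\psi(\nu)=\nu\wedge\bigl(2\nu_\be\,\partial F+4C_\be(\nu)\bigr),\label{eq:bianchi}\\
R_{\be\bar\al\rho\bar\si,0}=2C_{\be\rho\al,\bar\si}-2\overline{C_{\al\si\be,\bar\rho}}
+4H_{\rho\al}\delta_{\be\si}-4H_{\be\si}\delta_{\rho\al},\label{eq:reeb}\\
C_{\al\be\ga,\bar\si}\,\bt^\si\wedge\bt^\ga=-2\bigl(H_{\be\rho}\bt^\al+H_{\al\rho}\bt^\be\bigr)\wedge\bt^\rho .\label{eq:ricci}
\end{gather}
\end{lemma}

\begin{proof}
The horizontal $(2,1)$-part of $D\Pi_\be^\al=0$ is
\[
R_{\be\bar\al\rho\bar\si,\ga}\theta^\ga\wedge\theta^\rho
+2C_{\be\rho\al}\theta^\rho\wedge\theta^\si+2C_{\be\rho\si}\theta^\rho\wedge\theta^\al=0 .
\]
Substituting \eqref{eq:gauss} and contracting with $\nu_\al\nu_\si$ gives \eqref{eq:bianchi}. The coefficient of $\vt\wedge\theta^\rho\wedge\bt^\si$ in $D\Pi_\be^\al=0$ gives \eqref{eq:reeb}. Finally, \eqref{eq:ricci} is the horizontal $(0,2)$-part of $D(Db_{\al\be})=-\Pi_\al^\ga b_{\ga\be}-\Pi_\be^\ga b_{\al\ga}$.
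\end{proof}

\section{Derivatives of the pseudo-Hermitian torsion}

In this section we assume \eqref{eq:gauss} and prove Theorem~\ref{thm:schur}. We first show that the vanishing of $C$ controls all horizontal derivatives of $h$.

\begin{lemma}\label{lem:Czero}
Let $n\ge2$ and suppose that $C=0$ on a connected open set. On this set $H$ is a constant multiple of the identity and $h$ is $\eta$-parallel.
\end{lemma}

\begin{proof}
Diagonalize $b$ at a point. For $\al\ne\be$, \eqref{eq:ricci} gives $\la_\al^2=\la_\be^2$. Hence $H=\la^2I$ for a smooth function $\la^2$. Differentiating along $Z_\ga$ and using $C=0$, we get
\[
B_{\al\rho\ga}\bar b_{\rho\be}=Z_\ga(\la^2)\,\delta_{\al\be}.
\]
The left-hand side is symmetric in $\al,\ga$, so the choice $\al=\be\ne\ga$ gives $Z_\ga(\la^2)=0$. Since $\HH$ is bracket generating, $\la^2$ is constant. Either $b=0$, or $b$ is invertible and the last identity gives $B=0$. As $D_XY$ is the horizontal part of $\nabla_XY$ for horizontal $X,Y$, the tensor $h$ is $\eta$-parallel.
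\end{proof}

\begin{lemma}\label{lem:high}
Let $n\ge3$. At a point where $\rank b\ge2$, one has $C=0$ and $\partial F=0$. At a point where $\partial F=0$, one has $C=0$.
\end{lemma}

\begin{proof}
Suppose that $\rank b\ge2$. By \eqref{eq:bianchi}, $b_\be\wedge\psi(\nu)\wedge\nu=0$. If $\psi(\nu)\wedge\nu\ne0$, the forms $b_\be$ therefore span a plane containing $\nu$. Since $n\ge3$, it follows that $\psi(\nu)\wedge\nu=0$ for generic $\nu$, and hence for all $\nu$. Thus $\psi(\nu)=(\bar V_\al\nu_\al)\nu$ for some $V=V_\al\theta^\al$, that is,
$2C_{\al\be\ga}=V_\al\delta_{\be\ga}+V_\be\delta_{\al\ga}$.
Now \eqref{eq:bianchi} reads
\[
\nu\wedge\bigl((\bar V_\al\nu_\al)\,b_\be+2\nu_\be(\partial F+V)\bigr)=0 .
\]
Contracting with a vector in $\ker\nu$, we see that $b$ vanishes on $\ker\nu\times\ker\nu$ whenever $\bar V_\al\nu_\al\neq0$. A nonzero quadratic form vanishes on at most two hyperplanes. Therefore $V=0$, and then $\partial F=0$.

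It remains to treat the case $\partial F=0$, $\rank b\le1$. We may assume $b=\operatorname{diag}(\la,0,\dots,0)$. For $\be\ge2$ we have $\nu\wedge C_\be(\nu)=0$ for all $\nu$, so $C_{\be\rho\al}=k_\be\delta_{\rho\al}$. Symmetry in two distinct indices $\be,\rho\ge2$ gives $k_\be=0$. Hence only the $C_{11\al}$ can be nonzero. For $\be=1$, the coefficient of $\theta^1\wedge\theta^2$ in \eqref{eq:bianchi} is
\[
\la\bar C_{112}\nu_1^2=-4\nu_2\,C_{11\al}\nu_\al .
\]
Comparing the monomials divisible by $\nu_2$, we obtain $C_{11\al}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Let $U$ be a component of the open set where $\rank b\ge2$. By Lemmas~\ref{lem:high} and~\ref{lem:Czero}, on $U$ the function $F$ is constant, $h$ is $\eta$-parallel, and $H$ is a positive constant multiple of the identity. The last property makes $U$ closed, so $U=M$. We conclude by (K1) and (K2).
\end{proof}

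\section{The five-dimensional case}

We now assume that $n=2$ and that \eqref{eq:gauss} holds with constant $F$. Our aim is to determine the structure near a point where $C\ne0$.

\begin{lemma}\label{lem:res}
At a point where $C\neq0$, let $b=\operatorname{diag}(\la_1,\la_2)$ with $\la_1,\la_2\ge0$. Up to interchanging the indices, there are real numbers $m>0$ and $t\ne0$ such that
\begin{equation}\label{eq:res}
\la_1=4m,\quad \la_2=2+2m^{-2},\qquad C_{222}=t,\quad C_{112}=-mt,\quad C_{121}=-m^2t .
\end{equation}
If $m\ne1$, then $C_{111}=C_{221}=C_{122}=0$. If $m=1$, then $C$ is real, totally symmetric and trace-free.
\end{lemma}

\begin{proof}
Comparing the coefficients of $\nu_1^2,\nu_1\nu_2,\nu_2^2$ in \eqref{eq:bianchi}, we find
\[
\la_1\bar C_{222}=-4C_{112},\qquad \la_1\bar C_{112}=4C_{121},\qquad \la_2\bar C_{121}=2(C_{121}-C_{222}),
\]
together with the three equations obtained by interchanging $1$ and $2$. We may therefore assume $t=C_{222}\ne0$. With $m=\la_1/4$, the equations become
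\[
C_{112}=-m\bar t,\qquad C_{121}=-m^2t,\qquad \la_2m^2\bar t=2(1+m^2)t,
\]
and \eqref{eq:res} follows. If one of the other three components is nonzero, then also $\la_1=2+32\la_2^{-2}$, so that
\[
0=(2m-1)(1+m^2)^2-4m^4=(m-1)^3(2m^2+m+1).
\]
Thus $m=1$, and in this case $C_{111}=-C_{221}=-C_{122}$ is real.
\end{proof}

Note that $\la_1-\la_2$ has the sign of $m-1$. Near a point where $C\ne0$ and $m\ne1$, the eigenvalues of $h$ are therefore simple, and \eqref{eq:res} holds in a smooth frame. Put $\varpi=\omega_1^2$, $u=m^2$ and $\ell=Z_2\log m$, and let a prime denote differentiation along $\frac12(Z_2+\bar Z_2)$.

\begin{lemma}\label{lem:ode}
Near a point where $C\neq0$ and $m\ne1$, one has $\varpi=p\theta^1+q\bt^1$ with $p,q,\ell$ real. If $P=p/m$ and $a=\omega_2^2(Z_2)$, then
\begin{gather}
t=\frac{2(u+1)}{u^2}q-4P,\qquad
4\ell=\frac{u-1}{u^2}\bigl((2u+1)q+uP\bigr),\qquad
a=\frac{ut+4\ell}{4(u+1)},\label{eq:linear}\\
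P\bigl(4(u+2)\ell+(2u+1)t\bigr)=-\frac{16(u+1)(2u+1)}u,\label{eq:conic1}\\
uP^2-q^2-2qa=-F-2\la_2,\label{eq:conic2}\\
u'=2u\ell,\qquad p'=pq+\frac4m,\qquad q'=q^2+qa-2\la_2.\label{eq:ode}
\end{gather}
\end{lemma}

\begin{proof}
In our frame
\begin{equation}\label{eq:Dbdiag}
Db_{11}=\dd\la_1-2\la_1\omega_1^1,\quad Db_{22}=\dd\la_2-2\la_2\omega_2^2,\quad Db_{12}=\la_1\bar\varpi-\la_2\varpi,
\end{equation}
and $\dd\log\la_2=-\frac2{u+1}\dd\log m$. From Lemma~\ref{lem:res} we compute
\begin{equation}\label{eq:DC}
\begin{gathered}
DC_{111}=t(2u\varpi+m\bar\varpi),\qquad DC_{112}=-\dd(mt)+mt(2\omega_1^1-\omega_2^2),\\
DC_{221}=-t(2u+1)\bar\varpi,\qquad DC_{222}=\dd t-t\omega_2^2,\\
DC_{122}=-t\bigl((u+1)\varpi+m\bar\varpi\bigr).
\end{gathered}
\end{equation}

We first show that $\varpi$ vanishes on $Z_2$ and $\bar Z_2$. Put $k=\bar Z_1\log m$. By \eqref{eq:Dbdiag}, the equalities $C_{111}=C_{221}=C_{122}=0$ mean that
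\[
\omega_1^1(\bar Z_1)=\frac k2,\qquad \omega_2^2(\bar Z_1)=-\frac k{u+1},\qquad
\varpi(\bar Z_2)=\la_1w,\qquad \bar\varpi(\bar Z_2)=\la_2w
\]
for some function $w$. Identity \eqref{eq:ricci} gives $C_{112,\bar1}=C_{111,\bar2}$ and $C_{222,\bar1}=C_{221,\bar2}$. By \eqref{eq:DC}, these are
\[
\frac{\bar Z_1t}t-\frac k{u+1}=-(8u+\la_2)w,\qquad
\frac{\bar Z_1t}t+\frac k{u+1}=-(2u+1)\la_2w .
\]
Subtracting, we get $k/(u+1)=2(u-1)w$. On the other hand, the conjugate of $B_{122}=B_{221}$ is $(\la_1^2-\la_2^2)w=-4\la_2k/(u+1)$. Hence
\[
\bigl(\la_1^2-\la_2^2+8\la_2(u-1)\bigr)w=0 .
\]
Both $\la_1^2-\la_2^2$ and $u-1$ have the sign of $m-1$, so $w=0$. It follows that $k=0$, $\bar Z_1t=0$, and $\varpi=p\theta^1+q\bt^1+r\vt$.

To see that $r=0$, take the coefficient of $\theta^2\wedge\bt^2$ in $D(Db_{12})$ and that of $\theta^1\wedge\bt^2$ in $D(Db_{22})$. The corresponding curvature terms vanish by \eqref{eq:gauss}, so
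\[
C_{122,2}-B_{122,\bar2}-E_{12}=0,\qquad C_{222,1}-B_{221,\bar2}=0 .
\]
By \eqref{eq:DC}, $C_{122,2}=C_{222,1}=0$. Thus $0=E_{12}=-\la_1\bar r-\la_2r$, and $r=0$.

Next, since $b_{12}=0$, \eqref{eq:gauss} gives $R_{2\bar21\bar1,0}=0$. By \eqref{eq:reeb}, the function $C_{122,\bar1}=-t((u+1)q+m\bar p)$ is real. So is $C_{121}=\la_1\bar p-\la_2q$. These two facts force $p$ and $q$ to be real. The value $C_{121}=-ut$ now gives the first identity in \eqref{eq:linear}.

Put $a_1=\omega_1^1(Z_2)$. From \eqref{eq:Dbdiag} and $B_{112}=B_{121}$ we have
\[
\la_1(\ell-2a_1)=\la_1q-\la_2p,\qquad \la_1(\ell+2a_1)=\bar C_{112}=-mt,\qquad
Z_2\la_2+2\la_2a=\bar C_{222}=t .
\]
Therefore $\ell,a_1,a$ are real, $2a_1=-\ell-t/4$, and the other two identities in \eqref{eq:linear} hold.

Finally we use $\Pi_1^2=\dd\varpi+\varpi\wedge(\omega_1^1-\omega_2^2)$. Modulo $\vt$, we have $\dd\theta^1=\theta^1\wedge\omega_1^1+\bar\varpi\wedge\theta^2$ and
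\[
\Pi_1^2=\theta^1\wedge(2\la_1\theta^2-\la_1\la_2\bt^2)+\bt^1\wedge(2\la_2\bt^2-F\theta^2).
\]
Comparing the four coefficients displayed here yields
\begin{align*}
Z_2p&=pq+p(2a_1-a)-2\la_1, & Z_2q&=p^2-qa+F,\\
\bar Z_2p&=pq-p(2a_1-a)+\la_1\la_2, & \bar Z_2q&=q^2+qa-2\la_2 .
\end{align*}
All right-hand sides are real, so $Z_2p=\bar Z_2p=p'$ and $Z_2q=\bar Z_2q=q'$. This gives \eqref{eq:conic2}, \eqref{eq:ode} and $p(2a_1-a)=\la_1(1+\la_2/2)$, which is \eqref{eq:conic1}.
\end{proof}

\begin{proposition}\label{prop:equal}
At every point where $C\ne0$, one has $m=1$.
\end{proposition}

\begin{proof}
Suppose not, and restrict the equations of Lemma~\ref{lem:ode} to a short integral curve of $\frac12(Z_2+\bar Z_2)$.

Assume first that $u$ is constant on this curve. Then $\ell=0$, and $u\ne1$ gives $uP=-(2u+1)q$. Thus $P$ and $t$ are constant multiples of $q$. Equation \eqref{eq:conic1} reads $uPt=-16(u+1)$, so $q$ and $p$ are constant. Now $p'=0$ gives $uPq=-4$, whence
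\[
(2u+1)q^2=4,\qquad t=4(u+1)q,\qquad a=uq .
\]
But then $q'=0$ gives $uq^2=4$, a contradiction.

We may therefore assume $u'\ne0$ and regard $P,q$ as functions of $u$. After substituting \eqref{eq:linear}, equations \eqref{eq:conic1} and \eqref{eq:conic2} are quadratic in $P,q$ with coefficients in $\C(u)$. We study their solutions in the algebraically closed field $\mathbb K$ of Puiseux series in $1/u$. Let $\deg$ denote the largest exponent of $u$, and let each occurrence of $\varepsilon$ stand for an element of $\C(u)$ of negative degree. The two equations take the form
\begin{gather}
P\bigl((2+\varepsilon)q-(7+\varepsilon)P\bigr)=-32+\varepsilon,\label{eq:as1}\\
uP^2-(1+\varepsilon)q^2+(2+\varepsilon)Pq=-F-4+\varepsilon .\label{eq:as2}
\end{gather}
If $\deg P\ge0$, then \eqref{eq:as1} gives $\deg q\le\deg P$, and nothing can cancel $uP^2$ in \eqref{eq:as2}. Hence $\deg P<0$, and \eqref{eq:as1} gives $\deg q=-\deg P>0$. The first two terms of \eqref{eq:as2} must then have the same degree. So every solution in $\mathbb K^2$ satisfies
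\begin{equation}\label{eq:degrees}
\deg q=\tfrac14,\qquad \deg P=-\tfrac14 .
\end{equation}
In particular there are only finitely many solutions, because on an algebraic curve in $\mathbb K^2$ one coordinate takes all but finitely many values.

It follows that, on a smaller interval, our functions $P(u),q(u)$ are algebraic. Embed the field $\C(u,P,q)$ into $\mathbb K$ over $\C(u)$. This embedding commutes with $\dd/\dd u$, since derivations extend uniquely to algebraic extensions. By \eqref{eq:ode},
\[
2\ell\,u\frac{\dd q}{\dd u}=q^2+qa-2\la_2 .
\]
By \eqref{eq:linear} and \eqref{eq:degrees}, $2\ell$ has the same leading term as $q$, and $\deg a<0$. Hence the left-hand side has the leading term of $q^2/4$, and the right-hand side that of $q^2$. This is again a contradiction.
\end{proof}

We turn to the remaining case. Put $e^\al=\theta^\al+\bt^\al$ and $f^\al=\theta^\al-\bt^\al$.

\begin{proposition}\label{prop:structure}
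If $C\not\equiv0$, then $c=-3$, and near every point of $M$ there is a unitary frame for which
\begin{equation}\label{eq:MC}
\begin{aligned}
\dd e^1&=\dd e^2=0,\qquad \dd\vt=\tfrac12(e^1\wedge f^1+e^2\wedge f^2),\\
\dd f^1&=-2(e^1\wedge f^2+e^2\wedge f^1)+16\,e^1\wedge\vt,\\
\dd f^2&=2(e^2\wedge f^2-e^1\wedge f^1)+16\,e^2\wedge\vt .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
We work on the open set where $C\ne0$. By Proposition~\ref{prop:equal}, there are smooth local frames with $b=4I$, unique up to real orthogonal transformations. By Lemma~\ref{lem:res}, $C$ is a nonzero trace-free real cubic form in two variables. After a rotation we may assume $C_{111}=0$ and $C_{222}=t>0$. Then
\begin{equation}\label{eq:CC}
C_{\al\be\si}C_{\ga\rho\si}=t^2(\delta_{\al\ga}\delta_{\be\rho}+\delta_{\al\rho}\delta_{\be\ga}-\delta_{\al\be}\delta_{\ga\rho}).
\end{equation}

Write $\omega_\al^\be=\Gamma_{\al\be}+\Lambda_{\al\be}$, with $\Gamma$ real and skew-symmetric and $\Lambda$ imaginary and symmetric. Let $D^0$ be the connection defined by $\Gamma$. Since $Db=-8\Lambda$ is imaginary, \eqref{eq:Db} and \eqref{eq:first} give
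\begin{equation}\label{eq:D0}
\begin{gathered}
8\Lambda_{\al\be}=C_{\al\be\ga}f^\ga-E_{\al\be}\vt,\qquad \dd\vt=\tfrac12e^\ga\wedge f^\ga,\\
D^0e^\al=f^\be\wedge(\Lambda_{\al\be}-8\delta_{\al\be}\vt),\qquad
D^0f^\al=e^\be\wedge(\Lambda_{\al\be}+8\delta_{\al\be}\vt).
\end{gathered}
\end{equation}
The symmetric part of $\Pi$ is $D^0\Lambda$. By \eqref{eq:Pi} and \eqref{eq:gauss},
\begin{equation}\label{eq:sym}
8D^0\Lambda_{\al\be}=-4F\delta_{\al\be}\,e^\ga\wedge f^\ga-2(F-16)(e^\al\wedge f^\be+e^\be\wedge f^\al)+16C_{\al\be\ga}e^\ga\wedge\vt .
\end{equation}
We expand the left-hand side by \eqref{eq:D0}, writing
$D^0C_{\al\be\ga}=C'_{\al\be\ga\rho}e^\rho+C''_{\al\be\ga\rho}f^\rho+C^0_{\al\be\ga}\vt$.
By \eqref{eq:CC}, the coefficient of $e^\rho\wedge f^\ga$ gives
\[
C'_{\al\be\ga\rho}+\Bigl(\frac{t^2}8+2F-32\Bigr)(\delta_{\al\ga}\delta_{\be\rho}+\delta_{\al\rho}\delta_{\be\ga})
+\Bigl(\Bigl(4F-\frac{t^2}8\Bigr)\delta_{\al\be}-\frac12E_{\al\be}\Bigr)\delta_{\ga\rho}=0 .
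\]
Thus $C'$ is symmetric in $\ga,\rho$, and so it is totally symmetric and trace-free. It is then orthogonal to the other terms, and we conclude that
\[
C'=0,\qquad t^2=16(16-F),\qquad E=(12F-64)I .
\]
In particular $t$ is constant and $D^0E=0$. The coefficient of $e^\ga\wedge\vt$ in \eqref{eq:sym} now gives $8-\frac18(12F-64)=16$. Hence
\[
F=0,\qquad t=16,\qquad E=-64I .
\]
The coefficient of $f^\ga\wedge\vt$ gives $C^0=0$, and that of $f^\rho\wedge f^\ga$ shows that $C''$ is totally symmetric and trace-free. Since $|C|^2=4t^2$ is constant,
$0=C_{\al\be\ga}C''_{\al\be\ga\rho}=4tC''_{222\rho}$ for $\rho=1,2$.
These two components determine $C''$, so $C''=0$.

Therefore $0=D^0C_{111}=3t\Gamma_{12}$. Thus $\Gamma=0$, and \eqref{eq:D0} becomes \eqref{eq:MC}. Finally, $|C|=32$ wherever $C\ne0$, so $C$ vanishes nowhere on $M$.
\end{proof}

\begin{proposition}\label{prop:model}
The tensors \eqref{eq:model} define a contact metric structure on $\Sol$ with a unitary frame satisfying \eqref{eq:MC}. Its CR structure is integrable, its $\phi$-sectional curvature is $-3$, and $h^2=16I$ on $\HH$. Moreover, $\Sol$ contains a cocompact lattice.
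\end{proposition}

\begin{proof}
Let $v_1=(\frac{\sqrt3}2,-\frac12)$, $v_2=(-\frac{\sqrt3}2,-\frac12)$, $v_3=(0,1)$ and $\epsilon_j=\ee^{x_j}\dd y_j$. Define
\[
e^\al=\frac16\sum_jv_j^\al\dd x_j,\qquad f^\al=4i\sum_jv_j^\al\epsilon_j,\qquad \theta^\al=\frac12(e^\al+f^\al).
\]
Then $g=\eta^2+\frac12\sum_\al((e^\al)^2-(f^\al)^2)$, and
\[
\dd x_j=4v_j^\al e^\al,\qquad i\epsilon_j=\tfrac23\vt+\tfrac16v_j^\al f^\al,\qquad \dd\epsilon_j=\dd x_j\wedge\epsilon_j .
\]
These identities give \eqref{eq:MC}. In turn, \eqref{eq:MC} is \eqref{eq:first} with $b=4I$ and
\[
\omega_1^1=8\vt-2f^2,\qquad \omega_2^2=8\vt+2f^2,\qquad \omega_1^2=\omega_2^1=-2f^1 .
\]
So we have a contact metric structure with integrable CR structure and $h^2=16I$ on $\HH$. Modulo $\vt$,
\[
\dd f^1=4(\theta^1\wedge\bt^2+\theta^2\wedge\bt^1),\qquad \dd f^2=4(\theta^1\wedge\bt^1-\theta^2\wedge\bt^2).
\]
Since $\Pi_1^1=\dd\omega_1^1$, $\Pi_2^2=\dd\omega_2^2$ and $\Pi_1^2=-2\dd f^1+8f^1\wedge f^2$, the horizontal $(1,1)$-part of $\Pi_\be^\al$ is $-16\,\theta^\be\wedge\bt^\al$. This is \eqref{eq:gauss} with $F=0$, so $c=-3$.

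The lattice comes from a classical construction, used in contact topology by Geiges \cite{Geiges} and by Massot, Niederkr\"uger and Wendl \cite{MNW}. Take a totally real cubic number field. Its three embeddings map the ring of integers onto a lattice in the $y$-space. By Dirichlet's unit theorem, their logarithms map the totally positive units onto a lattice in the plane $x_1+x_2+x_3=0$. The second lattice acts on the first, and their semidirect product is a cocompact lattice in $\Sol$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be constant. If $C\equiv0$, then $h$ is $\eta$-parallel by Lemma~\ref{lem:Czero}. Either $h=0$ and (i) holds, or (K1) and (K2) give (ii). If $C\not\equiv0$, then $n=2$ by Lemma~\ref{lem:high}. By Propositions~\ref{prop:structure} and~\ref{prop:model}, $M$ and $\Sol$ have local coframes with the same constant structure coefficients. By the Frobenius theorem these coframes correspond under local diffeomorphisms, which proves (iii).

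The converse follows from (K2) and Proposition~\ref{prop:model}. Since $h\ne0$ on $\Sol$, and since $c>-3$ in (K2), $\Sol$ is neither Sasakian nor a $(\kappa,\mu)$-space. Its structure is left-invariant and so descends to compact quotients.
\end{proof}

\section{Examples on spheres}

We prove Theorem~\ref{thm:spheres} by reducing \eqref{eq:gauss} to a single equation in the plane. Let $G$ be a real function on the closed unit disc $\bar\Delta\subset\C$, smooth in the interior and $C^4$-close to $G_0=\frac12-|\ze|^2$. Consider
\[
M_G=\{(z,\ze)\in\C^n\times\Delta:|z|^2=G(\ze)\},\qquad
\theta=\tfrac i2(\bar\partial-\partial)(|z|^2-G).
\]
This is a strictly convex hypersurface diffeomorphic to $S^{2n+1}$. The form $\eta=2\theta$ and the induced CR structure determine a contact metric structure, which is the standard one for $G=G_0$. Put
\begin{gather*}
Q=|G_\ze|^2-GG_{\ze\bz},\qquad S=G_\ze G_{\ze\ze\bz}-G_{\ze\ze}G_{\ze\bz},\\
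W=\det\bigl(\partial_\ze^j\partial_{\bz}^kG\bigr)_{0\le j,k\le2}.
\end{gather*}
For $G_0$ we have $Q=\frac12$, so we may assume $Q>0$.

\begin{lemma}\label{lem:pde}
On $M_G$ one has $\rank h\le2$. If $4QW=|S|^2$, then $M_G$ has pointwise constant $\phi$-sectional curvature
\begin{equation}\label{eq:c}
c=-\frac{2G_{\ze\bz}}Q-3 .
\end{equation}
\end{lemma}

\begin{proof}
By continuity it suffices to work where $z\ne0$. This set is a circle bundle over $\C P^{n-1}\times\Sigma$, where $\Sigma=\{G>0\}$. The form $\theta_0=\theta/G$ satisfies
\[
\dd\theta_0=i\partial\bar\partial\log|z|^2+iQG^{-2}\dd\ze\wedge\dd\bz .
\]
Thus $\theta_0$ is Sasakian, and its Webster curvature is the curvature of this K\"ahler product. For $v\in\HH^{1,0}$, let $|v|_0^2$ be its squared length for $\theta_0$, and let $y$ be the squared length of its component along $\Sigma$. Then
\[
R_0(v,\bar v,v,\bar v)=2(|v|_0^2-y)^2+Ky^2,\qquad
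K=-\frac{G^2}Q\Bigl(\log\frac Q{G^2}\Bigr)_{\ze\bz}=-2-\frac{G^3W}{Q^3}.
\]
The last equality uses Sylvester's determinant identity $QQ_{\ze\bz}-|Q_\ze|^2=GW$.

For $\theta=\ee^\Upsilon\theta_0$, with $\theta_0$ Sasakian, the transformation laws of torsion and curvature are (see \cite[Section 2]{Lee} and \cite[Section 2]{GG})
\begin{align*}
A_{\al\be}&=i(\Upsilon_{\al\be}-\Upsilon_\al\Upsilon_\be),\\
\ee^{-\Upsilon}R(v,\bar v,v,\bar v)&=R_0(v,\bar v,v,\bar v)-2|v|_0^2(\Upsilon_{v\bar v}+\Upsilon_{\bar vv})-2|\partial\Upsilon|_0^2\,|v|_0^4,
\end{align*}
where derivatives are taken with respect to $\theta_0$. For $\Upsilon=\log G$ we have $\Upsilon_{v\bar v}=\Upsilon_{\bar vv}=-y$ and $|\partial\Upsilon|_0^2=|G_\ze|^2/Q$. The torsion is $-iG$ times the $(2,0)$-Hessian of $1/G$ on $\Sigma$. Hence $\rank b\le1$ and
\[
2|b(v,v)|=G\,\bigl|(G_\ze/Q)_\ze\bigr|\,y=\frac{G^2|S|}{Q^2}\,y .
\]
Since $|v|^2=G|v|_0^2$, these formulas combine to give
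\[
R(v,\bar v,v,\bar v)+|b(v,v)|^2=-\frac{2G_{\ze\bz}}Q|v|^4+\frac{G^4}{4Q^4}\bigl(|S|^2-4QW\bigr)y^2 .
\]
We conclude by Lemma~\ref{lem:gauss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
The map $\Phi(G)=|S|^2-4QW$ is smooth from $C^{4,1/2}(\bar\Delta,\R)$ to $C^{0,1/2}(\bar\Delta,\R)$. At $G_0$, the function $S$ vanishes, and so do the last row and column of the matrix defining $W$. Therefore
\[
\Phi(G_0)=0,\qquad \dd\Phi_{G_0}(w)=w_{\ze\ze\bz\bz}.
\]
This multiple of the bilaplacian is an isomorphism onto $C^{0,1/2}$ when restricted to functions vanishing on $\partial\Delta$ together with their normal derivative.

Fix $k\ge2$ and let $\chi=\operatorname{Re}\ze^k$, so that $\dd\Phi_{G_0}(\chi)=0$. The implicit function theorem gives, for small real $s$, solutions
\[
G_s=G_0+s\chi+O(s^2)\quad\text{in } C^{4,1/2},\qquad \Phi(G_s)=0 .
\]
Since $Q>0$, the equation expresses $G_{\ze\ze\bz\bz}$ as a smooth function of the $3$-jet of $G$. By interior Schauder estimates, $G_s$ is smooth in $\Delta$ and tends to $G_0$ in $C^\infty$ on compact subsets. Hence the structures on $M_{G_s}$ converge smoothly to the standard one.

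Finally, $(G_s)_{\ze\bz}=-1+O(s^2)$ and $Q=\frac12-(k-1)s\chi+O(s^2)$. By \eqref{eq:c},
\[
c=1+8(k-1)\,s\operatorname{Re}\ze^k+O(s^2).
\]
This function is not constant on $M_{G_s}$ for small $s\ne0$.
\end{proof}

\section{Final remarks}

Theorem~\ref{thm:main} allows us to count the local models for each value of the curvature.

\begin{corollary}
Let $n\ge2$ and $c\in\R$. Consider the contact metric structures in dimension $2n+1$ with integrable CR structure and constant $\phi$-sectional curvature $c$. Up to local isomorphism there are exactly two of them if $c>-3$, or if $c=-3$ and $n=2$. In all other cases there is only the Sasakian one.
\end{corollary}

\begin{proof}
There is one Sasakian local model for each $c$ \cite{Tanno69}. Case (ii) of Theorem~\ref{thm:main} requires $c>-3$, and then $c$ determines $\kappa$ and $\mu$. By \cite{Boeckx}, for given $n$, $\kappa<1$ and $\mu$, a $(\kappa,\mu)$-space exists and is locally unique. Case (iii) gives the remaining model.
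\end{proof}

\begin{remark}
Theorem~\ref{thm:main} does not extend to dimension $3$. There every $(\kappa,\mu)$-space with $\kappa<1$ has constant $\phi$-sectional curvature, whatever the value of $\mu$ \cite{BKP}.
\end{remark}

\begin{remark}
Two questions are not settled here. We do not know whether, in dimension $5$, pointwise constancy together with $\rank h=4$ implies constancy. Also, our arguments use integrability from the start. Without it, the classification would include, through Boothby--Wang fibrations, that of almost K\"ahler manifolds of constant holomorphic sectional curvature.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Blair} D.~E. Blair, \emph{Riemannian geometry of contact and symplectic manifolds}, 2nd ed., Progr. Math. 203, Birkh\"auser, 2010.
\bibitem{BKP} D.~E. Blair, T. Koufogiorgos, B.~J. Papantoniou, \emph{Contact metric manifolds satisfying a nullity condition}, Israel J. Math. 91 (1995), 189--214.
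\bibitem{Boeckx} E. Boeckx, \emph{A full classification of contact metric $(k,\mu)$-spaces}, Illinois J. Math. 44 (2000), 212--219.
\bibitem{BC} E. Boeckx, J.~T. Cho, \emph{$\eta$-parallel contact metric spaces}, Differential Geom. Appl. 22 (2005), 275--285.
\bibitem{CM} B. Cappelletti-Montano, \emph{Einstein contact metrics with integrable CR structure}, arXiv preprint, November 2026.
\bibitem{Cho} J.~T. Cho, \emph{Geometry of contact strongly pseudo-convex CR-manifolds}, J. Korean Math. Soc. 43 (2006), 1019--1045.
\bibitem{Geiges} H. Geiges, \emph{Symplectic manifolds with disconnected boundary of contact type}, Internat. Math. Res. Notices 1994, 23--30.
\bibitem{GG} A.~R. Gover, C.~R. Graham, \emph{CR invariant powers of the sub-Laplacian}, J. Reine Angew. Math. 583 (2005), 1--27.
\bibitem{Kou} T. Koufogiorgos, \emph{Contact Riemannian manifolds with constant $\varphi$-sectional curvature}, Tokyo J. Math. 20 (1997), 13--22.
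\bibitem{Lee} J.~M. Lee, \emph{Pseudo-Einstein structures on CR manifolds}, Amer. J. Math. 110 (1988), 157--178.
\bibitem{MNW} P. Massot, K. Niederkr\"uger, C. Wendl, \emph{Weak and strong fillability of higher dimensional contact manifolds}, Invent. Math. 192 (2013), 287--373.
\bibitem{Ogiue} K. Ogiue, \emph{On almost contact manifolds admitting axiom of planes or axiom of free mobility}, K\=odai Math. Sem. Rep. 16 (1964), 223--232.
\bibitem{Tanno69} S. Tanno, \emph{Sasakian manifolds with constant $\varphi$-holomorphic sectional curvature}, T\^ohoku Math. J. 21 (1969), 501--507.
\bibitem{Webster} S.~M. Webster, \emph{Pseudo-Hermitian structures on a real hypersurface}, J. Differential Geom. 13 (1978), 25--41.
\end{thebibliography}

\end{document}
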